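\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bm}
\usepackage{hyperref}
\usepackage[a4paper,margin=3.1cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sz}{\operatorname{Sz}}

\begin{document}
\title[Convergence of Hermite--Pad\'e approximants for AT systems]{The exact domain of convergence of Hermite--Pad\'e approximants for AT systems and their Szeg\H{o} images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
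We solve the convergence problem for diagonal type II Hermite--Pad\'e approximants in the class of all AT systems of $r\ge2$ measures on an interval. Markov's theorem is false in this class: every regular measure is the first component of an AT system with analytic weights whose approximants diverge on an open set.

We find an explicit compact set, depending only on $r$, outside of which the approximants of every AT system converge geometrically. Neither the set nor the rate can be improved.

By means of the Szeg\H{o} mapping, we obtain the corresponding sharp result for the two-point Hermite--Pad\'e approximants generated by Laurent multiple orthogonal polynomials on the unit circle.
\end{abstract}
\maketitle

\section{Introduction}

Markov's theorem~\cite{Markov} says that the diagonal Pad\'e approximants to the Cauchy transform of a positive measure on a compact interval converge everywhere off that interval. For several measures, the two standard settings in which the approximants are well defined are Angelesco systems and AT systems, the latter including Nikishin systems. Convergence has long been understood for Angelesco and for Nikishin systems. Here we settle it for the AT class as a whole.

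The same question arises on the unit circle, where Kozhan and Vaktn\"as~\cite{KVHP} recently introduced a general two-point Hermite--Pad\'e problem and tied it to the real line through the Szeg\H{o} mapping. Sections~\ref{ss:line} and~\ref{ss:circle} recall the two settings, and Section~\ref{ss:main} describes what we prove.

\subsection{Hermite--Pad\'e approximation on the real line and AT systems}\label{ss:line}
\hfill\\

Throughout, $I=[0,1]$, $\N=\{0,1,2,\dots\}$, and $\PP_n$ is the space of real polynomials of degree less than $n$. For $\bm n\in\N^r$ we put $|\bm n|=n_1+\dots+n_r$ and $\PP_{\bm n}=\PP_{n_1}\times\dots\times\PP_{n_r}$. The supremum norm on a set $S$ is $\|\cdot\|_S$.

Let $\bm\mu=(\mu_1,\dots,\mu_r)$ be finite positive measures on $I$, with Cauchy transforms $\widehat\mu_j(z)=\int(z-x)^{-1}d\mu_j(x)$. An index $\bm n$ is normal if exactly one monic polynomial $P_{\bm n}$ of degree $|\bm n|$ satisfies
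\begin{equation}\label{eq:orth}
\int P_{\bm n}(x)x^k\,d\mu_j(x)=0,\qquad 0\le k<n_j,\quad 1\le j\le r.
\end{equation}
If $Q_{\bm n,j}$ is the polynomial part of $P_{\bm n}\widehat\mu_j$, then $Q_{\bm n,j}/P_{\bm n}$ are the type II Hermite--Pad\'e approximants. Their errors are
\begin{equation}\label{eq:error}
E_{\bm n,j}(z)=\widehat\mu_j(z)-\frac{Q_{\bm n,j}(z)}{P_{\bm n}(z)}=\frac1{P_{\bm n}(z)}\int\frac{P_{\bm n}(x)\,d\mu_j(x)}{z-x}.
\end{equation}
Indices of the form $(n,\dots,n)$ are called diagonal.

Suppose that $d\mu_j=w_j\,d\mu$, where $\mu$ has infinite support and the weights $\bm w=(w_1,\dots,w_r)$ are positive and continuous on $I$. Then $\bm\mu$ is an \emph{AT system} if, for every $\bm n\in\N^r$,
\begin{equation}\label{eq:AT}
\bm A\cdot\bm w=\sum_{j=1}^rA_jw_j\ \text{ has at most $|\bm n|-1$ zeros in $I$ whenever }\ \bm 0\ne\bm A\in\PP_{\bm n}.
\end{equation}
We will use the following standard fact, see~\cite[Ch.~4]{NS} or~\cite{VA}. If~\eqref{eq:AT} holds for some $\bm n$, then a non-zero signed measure that annihilates all these functions $\bm A\cdot\bm w$ has at least $|\bm n|$ sign changes. So if $\supp\mu$ has more than $|\bm n|$ points, then $\bm n$ is normal and $P_{\bm n}$ has $|\bm n|$ simple zeros in $(0,1)$.

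AT systems go back to Nikishin~\cite{Nik}. For the subclass now named after him, he proved Markov's theorem along the diagonal when $r=2$. Bustamante and L\'opez Lagomasino~\cite{BL} did so for all $r$. Fidalgo Prieto and L\'opez Lagomasino~\cite{FL} showed that Nikishin systems satisfy~\eqref{eq:AT} at every index, and deduced convergence along more general sequences. Angelesco systems, whose measures live on disjoint intervals, behave differently. Gonchar and Rakhmanov~\cite{GR} discovered that the zeros on one interval can push away those on another, which creates domains of divergence.

For a general AT system, \eqref{eq:error} and the location of the zeros give convergence at distance greater than $1$ from $I$. We know of no earlier work that determines what happens closer to $I$, and of no earlier AT system with divergent diagonal approximants.

\subsection{Two-point Hermite--Pad\'e approximation and the Szeg\H{o} mapping}\label{ss:circle}
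\hfill\\

Multiple orthogonality on the unit circle began with~\cite{MVA}. We use its Laurent version from~\cite{KVHP}. Let $\sigma_1,\dots,\sigma_r$ be measures on the unit circle, with Carath\'eodory functions $F_j(z)=\int\frac{w+z}{w-z}\,d\sigma_j(w)$. The index $(\bm n;\bm n)$ is normal if exactly one Laurent polynomial $\Phi_{\bm n;\bm n}(z)=z^{|\bm n|}+\dots+\alpha z^{-|\bm n|}$ satisfies
\begin{equation}\label{eq:orthT}
\int\Phi_{\bm n;\bm n}(w)w^{-k}\,d\sigma_j(w)=0,\qquad -n_j\le k<n_j,\quad 1\le j\le r.
\end{equation}
By~\cite[Thm 3.1]{KVHP}, it is the common denominator of approximants $-\Psi_{\bm n;\bm n,j}/\Phi_{\bm n;\bm n}$ to $F_j$ at $0$ and $\infty$, whose errors are
\begin{equation}\label{eq:errorT}
\mathcal E_{\bm n,j}(z)=F_j(z)+\frac{\Psi_{\bm n;\bm n,j}(z)}{\Phi_{\bm n;\bm n}(z)}=\frac1{\Phi_{\bm n;\bm n}(z)}\int\frac{2w}{w-z}\,\Phi_{\bm n;\bm n}(w)\,d\sigma_j(w).
\end{equation}
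For $r=1$ these errors tend to zero throughout $|z|>1$, see~\cite[Sect.~3.2]{Simon}. For $r\ge2$, normality and the location of zeros have been studied in~\cite{KVAT,KVZeros}.

The function
\begin{equation}\label{eq:x}
x(z)=\frac{(z+1)^2}{4z}
\end{equation}
maps the unit circle onto $I$ and its exterior onto $\C\setminus I$. The Szeg\H{o} image $\Sz(\mu)$ of a measure $\mu$ on $I$ is the conjugation-invariant measure on the circle that $x$ maps to $\mu$. Apart from the choice of interval, this is the mapping of~\cite[Sect.~10]{KVHP}.

\subsection{Summary of main results}\label{ss:main}
\hfill\\

For $0<\theta<1$ let
\[
c=\frac{1-\theta}{1+\theta},\qquad s=1-c^2,\qquad \zeta=\sqrt{1-s/z},\quad \operatorname{Re}\zeta>0,
\]
and define, for $z\notin[0,s]$,
\begin{equation}\label{eq:H}
H_\theta(z)=\left|\frac{\zeta+c}{\zeta-c}\right|^{1-\theta}\left|\frac{\zeta-1}{\zeta+1}\right|^{1+\theta}.
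\end{equation}
For $z\notin I$ put
\begin{equation}\label{eq:R}
R^+_\theta(z)=\max_{t\ge1}H_\theta(tz),\qquad R_\theta(z)=\max\{R^+_\theta(z),R^+_\theta(1-z)\},
\end{equation}
and let $K_\theta=I\cup\{z\notin I:R_\theta(z)\ge1\}$. This compact set contains $I$ in its interior.

Our main result (Corollary~\ref{cor:main}) is that for all $r\ge2$, $1\le j\le r$, and $z\in\C\setminus I$,
\begin{equation}\label{eq:main}
\max_{\bm\mu}\ \limsup_{n\to\infty}\big|E_{(n,\dots,n),j}(z)\big|^{1/(rn)}=R_{1/r}(z),
\end{equation}
where the maximum is over all AT systems of $r$ measures on $I$. Thus Markov's theorem fails for AT systems, and $\C\setminus K_{1/r}$ is the largest open subset of $\C\setminus I$ on which it survives. It fails even when $\mu_1$ is Lebesgue measure and the other weights are analytic and arbitrarily close to $1$.

Section~\ref{ss:rate} collects the properties of $H_\theta$. In Section~\ref{ss:conv} we split each measure of an AT system into pieces that behave like components of Angelesco systems. This gives an error bound that is uniform over all AT systems and holds off the diagonal as well (Theorem~\ref{thm:upper}). Section~\ref{ss:constr} constructs a new family of AT systems. They resemble Nikishin systems in which one generating measure changes sign, and the difficulty is to secure~\eqref{eq:AT} at \emph{every} index. In Section~\ref{ss:div} we show that these systems attain the bound (Theorem~\ref{thm:lower}). Section~\ref{ss:Szego} transfers both results to the unit circle (Theorem~\ref{thm:circle}).

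Several ingredients are classical. The function $H_\theta$ is, up to normalization, the growth function of incomplete polynomials studied by Kemperman and Lorentz~\cite{KL} and by Saff and Varga~\cite{SV}. The cause of divergence is an extreme form of the pushing effect of~\cite{GR}. Building a function by successive small perturbations is a familiar way to obtain counterexamples in Pad\'e approximation, see~\cite{Wallin}.

Two questions remain open. Our examples diverge along a subsequence, and we do not know whether every AT system has some diagonal subsequence that converges in all of $\C\setminus I$. On the circle we treat Szeg\H{o} images of AT systems; the trigonometric AT systems of~\cite{KVAT} form a different class, which our proofs do not cover.

\section{The Rate Function}\label{ss:rate}

Fix $\theta\in(0,1)$ and write $H=H_\theta$, $R=R_\theta$. Let $g_S(z,y)$ be the Green function of $\overline\C\setminus S$ with pole at $y$. Since $\zeta$ maps $\overline\C\setminus[0,s]$ conformally onto the right half-plane, with $\zeta(\infty)=1$ and $\zeta(1)=c$, we have
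\begin{equation}\label{eq:green}
\log H(z)=(1-\theta)g_{[0,s]}(z,1)-(1+\theta)g_{[0,s]}(z,\infty).
\end{equation}
Accordingly we set $H=1$ on $[0,s]$ and $H(1)=\infty$. As $H(\infty)=0$, the maximum in~\eqref{eq:R} is attained, and $R$ is positive and continuous on $\C\setminus I$.

\begin{lem}\label{lem:H}
We have $H>1$ on $(s,1]$. Moreover,
\begin{equation}\label{eq:pot}
-\log H(z)=(1-\theta)\log|z-1|+2\int\log|z-t|\,d\lambda(t)+\mathrm{const},
\end{equation}
where $d\lambda(t)=\frac{1+\theta}{2\pi(1-t)}\sqrt{\frac{s-t}{t}}\,dt$ is a measure of mass $\theta$ on $[0,s]$.
\end{lem}
\begin{proof}
Differentiating~\eqref{eq:H} gives $-2\partial_z\log H=(1+\theta)\zeta/(z-1)$. This is negative on $(s,1)$, which proves the first claim. It has residue $1-\theta$ at $1$ and behaves like $(1+\theta)/z$ at infinity. By Stieltjes inversion it equals $(1-\theta)/(z-1)+2\widehat\lambda(z)$, and the rest follows.
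\end{proof}

\begin{rem}\label{rem:K}
The set $U=\{H>1\}$ is a bounded open neighbourhood of $(s,1]$. By the maximum principle, $\overline U$ agrees with $\{H\ge1\}$ off $[0,s]$. Hence $K_\theta$ is the union of $\bigcup_{0\le t\le1}t\overline U$ and its image under $z\mapsto1-z$, and $\{R>1\}$ is dense in $K_\theta$. For $\theta=\frac12$ and $z>1$, the equation $H(z)=1$ reads $3\zeta^4+6\zeta^2=1$. So $K_{1/2}\cap\R=[1-x_*,x_*]$ with $x_*=(6+2\sqrt3)/9\approx1.0516$.
\end{rem}

\begin{lem}\label{lem:BW}
Let $0<\xi\le1$ and $S=[0,s\xi]$. Suppose that, as $N\to\infty$, the polynomials $T_N\ne0$ have degree at most $(1+\theta)N+o(N)$ and have at least $(1-\theta)N-o(N)$ zeros within distance $o(1)$ of $\xi$. Then
\[
|T_N(z)|\le e^{o(N)}H(z/\xi)^{-N}\|T_N\|_S
\]
locally uniformly in $\C\setminus\{\xi\}$. If $s\xi<s'<\xi$, then $\|T_N\|_{[s',\xi]}/\|T_N\|_S$ tends to zero exponentially.
\end{lem}
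\begin{proof}
The function $\log|T_N|-(\deg T_N)g_S(\cdot,\infty)+\sum_yg_S(\cdot,y)$, where $y$ runs over the zeros near $\xi$, is subharmonic in $\overline\C\setminus S$. It is therefore at most $\log\|T_N\|_S$, and~\eqref{eq:green} gives the inequality. For the last claim, use Lemma~\ref{lem:H} and the maximum principle in a small disc around $\xi$.
\end{proof}

\section{Convergence for Arbitrary AT Systems}\label{ss:conv}

\begin{thm}\label{thm:upper}
Let $0<\theta<1$ and let $\KK\subset\C\setminus I$ be compact. There is a constant $C$, depending only on $\theta$ and $\KK$, such that
\begin{equation}\label{eq:upper}
|E_{\bm n,j}(z)|\le C\mu_j(I)\,|\bm n|^4R_\theta(z)^{|\bm n|},\qquad z\in\KK,
\end{equation}
for every AT system on $I$ and every $\bm n\ne\bm0$ with $n_j\ge\theta|\bm n|$.
\end{thm}

The proof rests on the following decomposition. It is modelled on the classical fact that a divided difference is a combination, with alternating signs, of lower order differences at consecutive nodes.

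\begin{prop}\label{prop:split}
Let $\bm\mu$ be an AT system, $N=|\bm n|$, and $1\le n\le n_j$. Let $x_1<\dots<x_N$ be the zeros of $P=P_{\bm n}$, and put $x_0=0$, $x_{N+1}=1$. Then $\mu_j=\nu_0+\dots+\nu_{N-n}$, where $\nu_a$ is a positive measure on $[x_a,x_{a+n+1}]$, the support of $|P|\nu_a$ has more than $n$ points, and
\[
\int P(x)x^k\,d\nu_a(x)=0,\qquad 0\le k<n.
\]
\end{prop}
\begin{proof}
List the functions $x^kw_i/w_j$, $k<n_i$, $1\le i\le r$, as $u_1,\dots,u_N$. Start with $1,x,\dots,x^{n-1}$, and continue so that every initial segment corresponds to a multi-index. By~\eqref{eq:AT}, for each $l$ the determinant $\det(u_k(y_i))_{i,k=1}^l$ has a fixed strict sign on $y_1<\dots<y_l$.

Let $I_i=[x_i,x_{i+1})$ for $i<N$ and $I_N=[x_N,1]$. Define
\[
m_{ik}=\int_{I_i}u_k|P|\,d\mu_j,\qquad 0\le i\le N,\quad 1\le k\le N.
\]
Call row $i$ active if $\int_{I_i}|P|\,d\mu_j>0$. Integrating the determinant above shows that all minors formed from $l$ active rows and the first $l$ columns have the same strict sign. By~\eqref{eq:orth}, $\sum_i(-1)^im_{ik}=0$ for all $k$. Thus the active rows are linearly dependent, and so all $N+1$ rows are active.

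For $0\le a\le N-l$, consider the vectors $v=(v_0,\dots,v_N)$ that vanish outside $\{a,\dots,a+l\}$ and satisfy
\begin{equation}\label{eq:v}
\sum_i(-1)^iv_im_{ik}=0,\qquad 1\le k\le l.
\end{equation}
By Cramer's rule they form a line, spanned by a vector $v^{l,a}$ that is positive on $\{a,\dots,a+l\}$. If we drop the last equation in~\eqref{eq:v}, the solutions form a plane spanned by $v^{l-1,a}$ and $v^{l-1,a+1}$. Hence $v^{l,a}$ is a linear combination of these two vectors. Looking at the entries $a$ and $a+l$, we see that both coefficients are positive.

Starting from $v^{N,0}=(1,\dots,1)$ and iterating, we get $(1,\dots,1)=\sum_ac_av^{n,a}$ with all $c_a>0$. The measures $\nu_a=c_a\sum_iv^{n,a}_i\mu_j|_{I_i}$ have the required properties.
\end{proof}

\begin{lem}\label{lem:Q}
Let $\theta$ and $\KK$ be as in Theorem~\ref{thm:upper}, $N\ge1$, and $n=\lceil\theta N\rceil$. Let $\Gamma=[\alpha,\beta]\subseteq I$, and let $\Pi$ be monic of degree $m=N-n$ with all zeros in $[0,\alpha]\cup[\beta,1]$. Then there is a monic $Q\in\PP_n$ with all zeros in $I$ such that
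\[
\|\Pi Q^2\|_\Gamma\le CN^4R(z)^N|\Pi(z)Q(z)^2|,\qquad z\in\KK,
\]
where $C$ depends only on $\theta$ and $\KK$.
\end{lem}
\begin{proof}
If $m=0$, then $N<1/(1-\theta)$ and $Q=1$ works. Let $\delta=\min\{1,\dist(\KK,I)\}$, and fix $\ell\in(0,1)$ with $\ell^{2\theta}\le\delta^2\min_\KK R$. If $\beta-\alpha\le\ell$, then $Q=(x-\alpha)^{n-1}$ works, because $\|\Pi Q^2\|_\Gamma\le\ell^{2\theta N-2}$ while $|\Pi Q^2|\ge\delta^{2N}$ on $\KK$. So assume $m\ge1$ and $\beta-\alpha>\ell$.

For a zero $\xi$ of $\Pi$, put $\phi_\xi(z)=z/\xi$ if $\xi\ge\beta$, and $\phi_\xi(z)=(1-z)/(1-\xi)$ if $\xi\le\alpha$. Then $\phi_\xi(\Gamma)\subseteq I$, $\phi_\xi(\xi)=1$, and $1\le|\phi_\xi'|\le1/\ell$. By~\eqref{eq:pot},
\begin{equation}\label{eq:u}
u(z):=-\frac1{1-\theta}\sum_\xi\log H(\phi_\xi(z))=\log|\Pi(z)|+2\int\log|z-t|\,d\tau(t)+\mathrm{const}.
\end{equation}
Here $\tau$ is a positive measure on $I$ of mass $m\theta/(1-\theta)\le n$, and it gives mass at most $CN\sqrt\eta$ to any interval of length $\eta$. Since $H\ge1$ on $I$ and $N-m/(1-\theta)$ is bounded, we have
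\begin{equation}\label{eq:ubounds}
u\le0\ \text{ on }\Gamma,\qquad u\ge-N\log R-C\ \text{ on }\KK.
\end{equation}

We discretize $\tau$ in the usual way (cf.~\cite{Totik}). Let $L=\lceil\tau(I)\rceil\le n$. Choose $0=t_0<\dots<t_L=1$ with $\tau([t_{i-1},t_i])=1$ for $i<L$, and set $Q(x)=\prod_{i=1}^{L-1}(x-t_i)$. Let $x\in[t_{l-1},t_l]$. On each of the other intervals, $\log|x-t|\le0$ is smallest at the endpoint nearest to $x$. On $[t_{l-1},t_l]$ itself,
\[
\int_{t_{l-1}}^{t_l}\log\frac1{|x-t|}\,d\tau(t)\le\int_0^1\min\{1,CN\sqrt\eta\}\,\frac{d\eta}\eta\le2\log N+C.
\]
Therefore $\log|Q(x)|\le\int\log|x-t|\,d\tau(t)+2\log N+C$ on $I$. For $z\in\KK$, the functions $t\mapsto\log|z-t|$ are uniformly bounded and of uniformly bounded variation on $I$. Hence $\log|Q(z)|\ge\int\log|z-t|\,d\tau(t)-C$. These two estimates, together with~\eqref{eq:u} and~\eqref{eq:ubounds}, prove the lemma.
\end{proof}

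\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:split} with $n=\lceil\theta N\rceil$. Fix $a$, let $\Gamma=[x_a,x_{a+n+1}]$, and write $P=\Pi q$ with $q(x)=\prod_{i=a+1}^{a+n}(x-x_i)$. The factor $\Pi$ does not change sign on $\Gamma$, so $q$ is the $n$-th orthogonal polynomial of $\nu=|\Pi|\nu_a$. Let $\nu_G$ be the Gaussian quadrature measure of $\nu$ at the zeros of $q$. It is positive, and $\nu-\nu_G$ annihilates $\PP_{2n}$. With $Q$ from Lemma~\ref{lem:Q}, it follows that
\[
\frac1{q(z)}\int\frac{q\,d\nu}{z-x}=\int\frac{d(\nu-\nu_G)}{z-x}=\frac1{Q(z)^2}\int\frac{Q^2\,d(\nu-\nu_G)}{z-x}.
\]
As $\int Q^2d\nu_G=\int Q^2d\nu$, we obtain
\[
\left|\frac1{P(z)}\int\frac{P\,d\nu_a}{z-x}\right|\le\frac{2\nu_a(I)}{\dist(z,I)}\,\frac{\|\Pi Q^2\|_\Gamma}{|\Pi(z)Q(z)^2|}\le C\nu_a(I)N^4R(z)^N.
\]
Summing over $a$ gives~\eqref{eq:upper}.
\end{proof}

\section{A Construction of AT Systems}\label{ss:constr}

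Let $r\ge2$. Rational weights cannot satisfy~\eqref{eq:AT} at all indices, but they can do so as long as
\[
m(\bm n):=|\bm n|-\max_jn_j
\]
does not exceed their degree. We now show how to raise the degree by an arbitrarily small perturbation while keeping this property. In this section and the next, zeros are counted with multiplicity.

\subsection{Admissible matrices}
\hfill\\

Fix bounded open intervals $J_1,\dots,J_r$ such that $I,\overline{J_1},\dots,\overline{J_r}$ are disjoint and lie in this order from left to right. Let $M$ be an $r\times r$ matrix of real polynomials whose determinant is a non-zero constant. Denote its rows by $M_1,\dots,M_r$, and put $\bm p=M_1$, $\bm t=M_2$. The weights of $M$ are $\bm w=\bm p/p_1$.

By an \emph{ordering} we mean a permutation of the columns of $M$. Given an ordering, let $\Delta_i$ be the leading principal minor of order $i$, with $\Delta_0=1$. For $i<r$, let $\Theta_i$ be the minor obtained from $\Delta_i$ by using row $i+1$ instead of row $i$. For a column vector $\bm A$ of polynomials, let $f_i$ and $h_i$ be obtained from $\Delta_i$ and $\Theta_i$ by using $M\bm A$ instead of the $i$-th column. Thus $f_1=\bm A\cdot\bm p$ and $h_1=\bm A\cdot\bm t$, and $f_i$ depends only on $A_i,\dots,A_r$. The Desnanot--Jacobi identity reads
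\begin{equation}\label{eq:DJ}
\Delta_{i-1}f_{i+1}=\Delta_ih_i-\Theta_if_i.
\end{equation}
In particular, if a star refers to the ordering with columns $i$ and $i+1$ exchanged, then
\begin{equation}\label{eq:DJ2}
\Delta_{i-1}\Delta_{i+1}=\Delta_i\Theta_i^*-\Theta_i\Delta_i^*.
\end{equation}

We call $M$ \emph{admissible of degree} $(d_1,\dots,d_{r-1})$, and put $d_0=d_r=0$, if the following conditions hold for every ordering.
\begin{itemize}
\item[(A1)] For $1\le i<r$, the polynomial $\Delta_i$ has degree $d_i$, and its zeros are simple and lie in $J_i$.
\end{itemize}
Let $Z_i$ be the set of these zeros. By~\eqref{eq:DJ2}, $\Theta_i\ne0$ on $Z_i$, so we may define $\gamma_i(a)=1/(\Delta_i'(a)\Theta_i(a))$ for $a\in Z_i$.
\begin{itemize}
\item[(A2)] For $2\le i<r$, the sign of $\gamma_i(a)$ depends neither on $a$ nor on the ordering.
\item[(A3)] Let $n_1\ge\dots\ge n_r$ and $1\le m=m(\bm n)\le d_1$. Let $\varphi_1,\dots,\varphi_m$ be the polynomials $f_2$ that correspond to $\bm A=x^k\bm e_j$ with $j\ge2$, $k<n_j$. Then
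\begin{equation}\label{eq:D}
D(\omega):=\det\bigg(\sum_{a\in Z_1}a^{l-1}\varphi_{l'}(a)\frac{\gamma_1(a)}{\omega(a)}\bigg)_{l,l'=1}^m\ne0
\end{equation}
for every monic $\omega$ of degree $|\bm n|$ with all zeros in $I$.
\end{itemize}
By~\eqref{eq:DJ} we have $f_2\gamma_1=-f_1/p_1'$ on $Z_1$, so (A3) is a condition on the first row alone. Note that $\gamma_1$ is allowed to change sign.

Part (ii) of the next lemma is a discrete form of the usual zero count for Nikishin systems, cf.~\cite{Nik,FL}.

\begin{lem}\label{lem:zeros}
Let $M$ be admissible and $\bm0\ne\bm A\in\PP_{\bm n}$. Put $m=m(\bm n)$, and order the columns so that $n_1\ge\dots\ge n_r$.
\begin{itemize}
\item[(i)] If $m\le d_1$, then $\bm A\cdot\bm p$ has at most $|\bm n|-1$ zeros in $I$.
\item[(ii)] If $m\le d_i$ for $2\le i<r$, and $(A_2,\dots,A_r)\ne\bm0$, then $f_2$ has at most $m-1$ zeros in $\C\setminus J_2$.
\end{itemize}
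\end{lem}
\begin{proof}
Since (A1) holds for all orderings, $\deg f_i<n_i+d_i$.

(i) This is clear if $A_2=\dots=A_r=0$. Otherwise suppose that $f_1=\omega v$ with $\omega$ as in (A3). Then $v\in\PP_{d_1-m}$, so $\sum_{a\in Z_1}a^lv(a)/p_1'(a)=0$ for $0\le l<m$. Since $v/p_1'=-f_2\gamma_1/\omega$ on $Z_1$, the columns in~\eqref{eq:D} are linearly dependent, a contradiction.

(ii) Let $N_i=n_i+\dots+n_r$. We show for $i=r,r-1,\dots,2$ that $f_i$ has at most $N_i-1$ zeros outside $J_i$ whenever $(A_i,\dots,A_r)\ne\bm0$. If $i=r$ or $A_{i+1}=\dots=A_r=0$, then $f_i=A_i\Delta_i$ and the claim holds. Otherwise $f_{i+1}$ has at most $N_{i+1}-1<d_i$ zeros in $J_i$. By~\eqref{eq:DJ},
\[
f_if_{i+1}=-\Delta_{i-1}\Delta_i'\gamma_if_{i+1}^2\qquad\text{on }Z_i.
\]
So $f_if_{i+1}$ is not identically zero, and by (A2) it weakly alternates in sign on $Z_i$. It therefore has at least $d_i-1$ zeros in $J_i$, as one sees by adding a small strictly alternating polynomial and passing to the limit. Hence $f_i$ has at least $d_i-N_{i+1}$ zeros in $J_i$, which leaves at most $N_i-1$ elsewhere.
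\end{proof}

\subsection{Raising the degree}
\hfill\\

The sign changes of $\gamma_1$ will be controlled by total positivity.

\begin{lem}\label{lem:TP}
Let $B(x)=\prod_{i=1}^k(x-b_i)$ have distinct zeros in $J_1$, and let $1\le m\le k$. Let $\omega$ be a polynomial of degree at least $m$ with all zeros in $I$, and let $\chi\neq0$ be a real polynomial with all zeros in $J_2$. Then
\[
\det\bigg(\sum_{i=1}^k\frac{b_i^{\,l+l'}\chi(b_i)}{\omega(b_i)B'(b_i)}\bigg)_{l,l'=0}^{m-1}\ne0.
\]
\end{lem}
\begin{proof}
Let $X$ be the $k\times k$ bidiagonal matrix with diagonal $b_1,\dots,b_k$ and superdiagonal $-1$. By Opitz's formula (see~\cite{deBoor}), the entries of $f(X)$ are signed divided differences of $f$:
\[
f(X)_{ij}=(-1)^{j-i}\sum_{B(b)=0}\frac{f(b)}{B'(b)}\prod_{l<i}(b-b_l)\prod_{l>j}(b-b_l).
\]
So, up to sign, our determinant is the upper right $m\times m$ minor of $f(X)$ for $f=\chi/\omega$.

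The matrices $y-X$ for $y\in J_2$, and $(X-y)^{-1}$ for $y\in I$, are products of upper bidiagonal matrices with non-negative entries and positive diagonals. Hence all their minors are non-negative. Up to a constant factor, $f=f_0/\omega_0$, where $\omega_0$ is a monic divisor of $\omega$ of degree $m$ and $f_0(X)$ is a product of such matrices. By the Cauchy--Binet formula, the upper right minor of $\omega_0(X)^{-1}f_0(X)$ is at least that of $\omega_0(X)^{-1}$ times a principal minor of $f_0(X)$, and the latter is positive. It thus suffices to treat $f=1/\omega_0$.

If the determinant vanished in that case, some non-zero $q\in\PP_m$ would satisfy $\sum_bb^lq(b)/(\omega_0(b)B'(b))=0$ for $0\le l<m$. The polynomial $v\in\PP_k$ interpolating $q/\omega_0$ at $b_1,\dots,b_k$ would then lie in $\PP_{k-m}$. So $q-\omega_0v\in\PP_k$ would have $k$ zeros, and $\omega_0$ would divide $q$. This is impossible.
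\end{proof}

Let $M$ be admissible and $1\le i<r$. Let $B$ be monic of degree
\begin{equation}\label{eq:k}
k\ge\max\{1,\ d_{i-1}+d_{i+1}-2d_i\},
\end{equation}
with simple zeros in $J_i$ that lie to the right of $Z_i$ for every ordering.

We first normalize $M$. Subtract a polynomial multiple of $M_i$ from $M_{i+1}$ so that $\deg\Theta_i<d_i$ for one ordering. This preserves admissibility. The ratio $\Theta_i/\Delta_i$ depends only on the set of the first $i$ columns, and by~\eqref{eq:DJ2} it changes by $O(x^k)$ at infinity when one of them is exchanged. Hence $\deg\Theta_i\le d_i+k$ for every ordering. Now define $\widetilde M$ by changing two rows:
\begin{equation}\label{eq:step}
\widetilde M_i=BM_i+\eps M_{i+1},\qquad\widetilde M_{i+1}=-\eps^{-1}M_i.
\end{equation}

\begin{prop}\label{prop:step}
Assume that either $i\ge2$ and $k=1$, or $i=1$ and $d_l\ge d_1+k$ for $2\le l<r$. Then, for all sufficiently small $\eps\ne0$ of a suitable sign, $\widetilde M$ is admissible, with $d_i$ increased by $k$ and the other degrees unchanged.
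\end{prop}
\begin{proof}
The transformation~\eqref{eq:step} has determinant $1$. Thus $\widetilde\Delta_l=\Delta_l$ for $l\ne i$ and $\widetilde\Theta_l=\Theta_l$ for $|l-i|\ge2$, while
\[
\widetilde\Delta_i=B\Delta_i+\eps\Theta_i,\qquad\widetilde\Theta_i=-\eps^{-1}\Delta_i,\qquad\widetilde\Theta_{i\pm1}=B\Theta_{i\pm1}+O(\eps).
\]
This gives (A1), and the points of $\widetilde Z_i$ tend to the zeros of $B\Delta_i$ as $\eps\to0$. On $\widetilde Z_i$ we also have $B\widetilde\Theta_i=\Theta_i$. Therefore
\begin{equation}\label{eq:masses}
\widetilde\gamma_i(\tilde a)\to\gamma_i(a),\qquad\eps^{-1}\widetilde\gamma_i(\tilde b)\to-\frac1{B'(b)\Delta_i(b)^2},
\end{equation}
where $\tilde a$ tends to $a\in Z_i$ and $\tilde b$ tends to a zero $b$ of $B$. As $B$ has constant sign on $J_{i\pm1}$, condition (A2) persists at the levels other than $i$. If $i\ge2$, then $B'=1$, and~\eqref{eq:masses} gives (A2) at level $i$ for one sign of $\eps$. In this case the first row is unchanged, so (A3) holds as well.

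It remains to prove (A3) for $i=1$. Write $d=d_1$. There are only finitely many choices of the ordering and of $n_2,\dots,n_r$ with $m\le d+k$, so we fix one. The entry $n_1$ remains unbounded. The polynomials $\varphi_l$ are the same for $M$ and $\widetilde M$, and by Lemma~\ref{lem:zeros}(ii) they form a Chebyshev system on $J_1$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
\widetilde D(\omega)=\sum_{Y\subseteq\widetilde Z_1,\ |Y|=m}V(Y)\varphi(Y)\prod_{a\in Y}\frac{\widetilde\gamma_1(a)}{\omega(a)},
\end{equation}
where $V(Y)$ is the Vandermonde determinant and $\varphi(Y)=\det(\varphi_l(a))_{a\in Y,\,l\le m}$. Each product $V(Y)\varphi(Y)$ has a non-zero limit as $\eps\to0$.

\emph{Large $n_1$.} Let $Y_0$ consist of the $m$ leftmost points of $\widetilde Z_1$. By~\eqref{eq:masses}, no term in~\eqref{eq:CB} carries a lower power of $\eps$ than that of $Y_0$. For $1<a<a'$ we have $\omega(a')/\omega(a)\ge(a'/a)^{|\bm n|}$. So the ratio of any other term to that of $Y_0$ has modulus at most $C\varrho^{-|\bm n|}$, where $C$ and $\varrho>1$ are independent of $n_1$, $\omega$, and small $\eps$. Hence $\widetilde D(\omega)\ne0$ once $n_1$ exceeds a bound that does not depend on $\eps$.

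\emph{Bounded $n_1$.} Now $\omega$ ranges over a compact set. If $m\le d$, then $\widetilde D(\omega)\to D(\omega)\ne0$ uniformly. Let $m'=m-d>0$. The polynomials in $\operatorname{span}\{\varphi_l\}$ that vanish on $Z_1$ form a space with a basis $p_1\psi_1,\dots,p_1\psi_{m'}$. If $Y'$ is a set of $m'$ zeros of $B$, then
\[
V(Z_1\cup Y')\varphi(Z_1\cup Y')=C_0V(Y')\psi(Y')\prod_{b\in Y'}p_1(b)^2,
\]
with $C_0\ne0$ independent of $Y'$. The last product cancels the factors $\Delta_1(b)^{-2}$ in~\eqref{eq:masses}. Using the Cauchy--Binet formula again, we find that, uniformly in $\omega$,
\[
\eps^{-m'}\widetilde D(\omega)\to\pm C_0\det\bigg(\sum_{B(b)=0}\frac{b^{l-1}\psi_{l'}(b)}{\omega(b)B'(b)}\bigg)_{l,l'=1}^{m'}.
\]
Suppose that this limit vanishes. Then some non-zero $\psi\in\operatorname{span}\{\psi_l\}$ satisfies $\sum_bb^l\psi(b)/(\omega(b)B'(b))=0$ for $0\le l<m'$. By Lemma~\ref{lem:zeros}(ii), applied to $p_1\psi$, the polynomial $\psi$ has at most $m'-1$ zeros outside $J_2$. So $\psi=\chi q$, where $0\ne q\in\PP_{m'}$ and all zeros of $\chi$ lie in $J_2$. This contradicts Lemma~\ref{lem:TP}.
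\end{proof}

Let $M$ be admissible of degree $(d,\dots,d)$ and let $k\ge1$. A \emph{$k$-step} is the following procedure. Raise $d_2,\dots,d_{r-1}$ by one, in this order, and do so $k$ times. Then raise $d_1$ by $k$. Condition~\eqref{eq:k} holds at each move, so the outcome is admissible of degree $(d+k,\dots,d+k)$. Only the last move changes the first row, and the new weights are
\begin{equation}\label{eq:neww}
\widetilde{\bm w}=\frac{B\bm p+\eps\bm t}{Bp_1+\eps t_1}.
\end{equation}
Here $B$, $\bm t$, and $\eps$ refer to the last move, and $\eps$ is chosen after everything else. As $\eps\to0$, we have $\widetilde{\bm w}\to\bm w$ locally uniformly in $\overline\C\setminus\overline{J_1}$.

\section{Divergence and Sharpness}\label{ss:div}

Call a measure $\mu$ with $\supp\mu=[0,\xi]$ \emph{regular} if
\begin{equation}\label{eq:reg}
\|T\|_{[0,\xi]}\le e^{o(N)}\int|T|\,d\mu,\qquad N\to\infty,
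\end{equation}
uniformly over polynomials $T$ of degree at most $2N$. This is regularity in the sense of Stahl and Totik~\cite[Ch.~3]{ST}. For the Lebesgue and arcsine measures it follows from Markov's inequality.

\begin{thm}\label{thm:lower}
Let $r\ge2$, and let $\Lambda$ be an infinite set of indices $n_1\ge\dots\ge n_r$ along which $n_1/|\bm n|\to\theta<1$. Let $J\subset(1,\infty)$ be a compact interval with non-empty interior.
\begin{itemize}
\item[(i)] Let $\mu$ be regular with $\supp\mu=[0,\xi]$, $0<\xi\le1$. There are weights $w_1=1,w_2,\dots,w_r$, holomorphic in $\overline\C\setminus J$ and as close to $1$ on $I$ as we wish, such that $\bm w\mu$ is an AT system on $I$ and
\[
\limsup_{\bm n\in\Lambda}|E_{\bm n,j}(z)|^{1/|\bm n|}\ge H_\theta(z/\xi),\qquad z\notin I\cup J,\quad 1\le j\le r.
\]
\item[(ii)] There is an AT system with weights of the same kind and $\supp\mu=I$ such that
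\[
\limsup_{\bm n\in\Lambda}|E_{\bm n,j}(z)|^{1/|\bm n|}\ge R^+_\theta(z),\qquad z\notin I\cup J,\quad 1\le j\le r.
\]
\end{itemize}
\end{thm}

\begin{cor}\label{cor:main}
Equality~\eqref{eq:main} holds. The diagonal approximants of every AT system of $r\ge2$ measures on $I$ converge locally uniformly in $\C\setminus K_{1/r}$. No larger open subset of $\C\setminus I$ has this property, even for pointwise convergence.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:upper} with Theorem~\ref{thm:lower}(ii), taking $J\not\ni z$, and with the mirror image of the latter under $x\mapsto1-x$. Then use Remark~\ref{rem:K}.
\end{proof}

\begin{rem}
The simultaneous Gaussian quadrature rule~\cite{Borges} with nodes at the zeros of $P_{\bm n}$ has error $E_{\bm n,j}(z)$ on the function $x\mapsto1/(z-x)$. By Cauchy's formula, the diagonal rules of any AT system converge for all functions holomorphic near $K_{1/r}$. By Theorem~\ref{thm:lower}, they can diverge for a function holomorphic near $I$.
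\end{rem}

The proof of the theorem uses the fact that a long $k$-step drives many zeros of $P_{\bm n}$ to the top of $\supp\mu$. Let $M$ be admissible of degree $(d,\dots,d)$. Let $n_1\ge\dots\ge n_r$, and suppose that
\[
n'=n_1+d,\qquad m'=|\bm n|-n'\ge1.
\]
Let $\mu$ be a measure on $I$ with more than $|\bm n|$ points in its support. Define
\[
\Pi_0=1,\qquad y_{l+1}=\max\supp(\Pi_l^2\mu),\qquad\Pi_{l+1}(x)=(x-y_{l+1})\Pi_l(x),
\]
and put $\Pi=\Pi_{m'}$. The measure $(\Pi/p_1)\mu$ has constant sign. Let $\nu$ be its absolute value, and let $q_i$ be the monic orthogonal polynomials of $\nu$.

\begin{prop}\label{prop:push}
Let $\widetilde P$ and $\widetilde E_j$ be the polynomial and the errors of the system $\widetilde{\bm w}\mu$ at the index $\bm n$ after a $k$-step, $k\ge m'$. Then, in any norm on polynomials of degree at most $|\bm n|$,
\[
\lim_{k\to\infty}\limsup_{\eps\to0}\|\widetilde P-\Pi q_{n'}\|=0.
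\]
In the same iterated sense, $\widetilde E_j$ tends locally uniformly in $\C\setminus I$ to
\begin{equation}\label{eq:Estar}
E_j^*(z)=\pm\frac{p_j(z)}{\Pi(z)q_{n'}(z)}\int\frac{q_{n'}\,d\nu}{z-x}=\pm\frac{p_j(z)}{\Pi(z)q_{n'}(z)^2}\int\frac{q_{n'}^2\,d\nu}{z-x}.
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:zeros}(i), $\widetilde P$ exists and has its zeros in $I$. Let $P_k$ be any limit point of $\widetilde P$ as $\eps\to0$, and let $P$ be the limit of a subsequence of $(P_k)$. We must show that $P=\Pi q_{n'}$.

The map $\bm A\mapsto\bm A\cdot\bm p$ sends $\PP_{\bm n}$ onto $\PP_{n'}$. Indeed, by Lemma~\ref{lem:zeros}(i) it is injective for a smaller index with first entry $n_1$ and length $n'$. So $P_k$, and hence $P$, is orthogonal to $\PP_{n'}$ with respect to $\mu/p_1$. It is therefore enough to prove that $\Pi$ divides $P$.

The kernel of this map has dimension $m'$. For $\bm A\ne\bm0$ in the kernel, let $\psi=\bm A\cdot\bm t$, so that $f_2=p_1\psi$ by~\eqref{eq:DJ}. Then $\deg\psi\le n_2+k$, and by Lemma~\ref{lem:zeros}(ii), $\psi$ has at most $m'-1$ zeros outside $J_2$. By~\eqref{eq:neww}, $\eps^{-1}\bm A\cdot\widetilde{\bm w}\to\psi/(Bp_1)$. Hence
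\begin{equation}\label{eq:steep}
\int P_k\,\frac\psi B\,\frac{d\mu}{p_1}=0.
\end{equation}

Suppose that $\Pi_l$ divides $P$ but $\Pi_{l+1}$ does not, where $l<m'$. Let $y=y_{l+1}$. Then $P$ and $\Pi_l$ vanish at $y$ to the same order $e\ge0$. Let $u_k$ be the monic polynomial of degree $m'-1$ whose zeros are the $l-e$ points $y_i>y$, the $e$ zeros of $P_k$ that tend to $y$, and $-1$ repeated $m'-1-l$ times. By counting dimensions, some $\psi$ as above is divisible by $u_k$. Then $\psi=\chi_ku_k$, where all zeros of $\chi_k$ lie in $J_2$.

The measures $(P_ku_k/p_1)\mu$ have no mass to the right of $y$. For some $\eta>0$ and all large $k$, they have constant sign on $[y-\eta,y]$. They converge in total variation to a measure whose support contains $y$, since near $y$ it is $\Pi_l^2\mu$ times a non-vanishing function. On the other hand, for $x\in I$,
\[
\frac d{dx}\log\left|\frac{\chi_k(x)}{B(x)}\right|\ge\frac k{\sup J_1-x}-\frac{n_2+k}{\inf J_2-x},
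\]
which tends to $+\infty$ uniformly. So for large $k$ the contribution of $[y-\eta/2,y]$ to~\eqref{eq:steep} outweighs that of $\{x<y-\eta\}$, and the integral is not zero. This contradiction shows that $P=\Pi q_{n'}$.

Passing to the limit in~\eqref{eq:error} gives~\eqref{eq:Estar}. Here we use that $p_j$ and $q_{n'}$ have degree at most $n'$, so orthogonality lets us move them across the integral sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $J_1$ be the interior of $J$, and let $\KK_1\subset\KK_2\subset\cdots$ be compact sets exhausting $\C\setminus(I\cup J)$. The Vandermonde matrix $(j^{i-1})_{i,j=1}^r$ is admissible of degree $(0,\dots,0)$, and all its weights equal $1$. Starting from it, we make one $k$-step at each stage $l=1,2,\dots$.

(i) At stage $l$ we find $\bm n\in\Lambda$ with $N=|\bm n|\ge l$ such that the new system has two properties:
\begin{itemize}
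\item[(a)] $|E_{\bm n,j}(z)|^{1/N}>e^{-1/l}H(z/\xi)$ for all $z\in\KK_l$ and all $j$;
\item[(b)] \eqref{eq:AT} holds, counting multiplicities, for all indices of length at most $N$.
\end{itemize}
Keep the current matrix fixed and let $N\to\infty$ along $\Lambda$. We have $\Pi=(x-\xi)^{m'}$, and $T=\Pi q_{n'}^2$ has degree $N+n'$. So $T$ satisfies the hypotheses of Lemma~\ref{lem:BW}. On $\KK_l$, the fixed polynomials $p_j$ do not vanish, and the Cauchy transforms of probability measures on $I$ are bounded away from zero. Thus~\eqref{eq:Estar}, \eqref{eq:reg}, and Lemma~\ref{lem:BW} give
\begin{equation}\label{eq:low}
|E_j^*(z)|\ge\frac{\int|T|\,d\mu}{C|T(z)|}\ge e^{-o(N)}H(z/\xi)^N,\qquad z\in\KK_l.
\end{equation}
Now take $N$ large, then $k\ge N$ large, and then $\eps$ small. Proposition~\ref{prop:push} gives (a), and Lemma~\ref{lem:zeros}(i) gives (b).

Both properties survive small perturbations of the weights, locally uniform in $\overline\C\setminus J$, and small perturbations of $\mu$ in total variation. For (b) this follows from Hurwitz's theorem and the compactness of the unit sphere in $\PP_{\bm n}$. For (a) it follows from the normality of $\bm n$. At each stage, $\eps$ may be taken as small as we please. So we can make the weights converge to a limit that is close to $1$ on $I$ and retains (a) and (b) from every stage. This limit is the required system.

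(ii) Let $\xi_1,\xi_2,\dots$ list the rationals in $(0,1]$, each infinitely often. We now build the measure as well, starting from zero. At stage $l$, put $\xi=\xi_l$ and fix a small $\delta>0$. Before making the $k$-step, add to the current finitely supported measure a mass $\delta N^{-3}$ at each point $i\xi N^{-3}$, $1\le i\le N^3$. Call the result $\mu$. By Markov's inequality, for large $N$ and $\deg T\le2N$,
\[
\|T\|_{[0,\xi]}\le2\delta^{-1}N^3\int|T|\,d\mu.
\]
The zeros of $\Pi$ are the $m'$ largest atoms of $\mu$. All but a bounded number of them lie within $N^{-2}$ of $\xi$. Hence~\eqref{eq:low} still holds, and we proceed as in (i), taking the numbers $\delta$ small enough to preserve the earlier stages. The limiting measure has support $I$. The upper limit in question is at least $H(z/\xi)$ for every rational $\xi\in(0,1]$, and so it is at least $R^+_\theta(z)$.
\end{proof}

\section{Szeg\H{o} Mapping}\label{ss:Szego}

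We return to the approximants of Section~\ref{ss:circle}, with $\sigma_j=\Sz(\mu_j)$.

\begin{thm}\label{thm:circle}
\hfill
\begin{itemize}
\item[(i)] Let $\bm\mu$ be an AT system on $I$. Then every index $(\bm n;\bm n)$ is normal for its Szeg\H{o} image, and $\Phi_{\bm n;\bm n}\ne0$ for $|z|>1$. If $0<\theta<1$ and $n_j\ge\theta|\bm n|>0$, then on each compact subset of $|z|>1$,
\[
|\mathcal E_{\bm n,j}(z)|\le C\mu_j(I)\,|\bm n|^4R_\theta(x(z))^{|\bm n|}.
\]
\item[(ii)] In the setting of Theorem~\ref{thm:lower}(i), the weights can be chosen so that for all $j$ and almost every $z$ with $|z|>1$,
\[
\limsup_{\bm n\in\Lambda}|\mathcal E_{\bm n,j}(z)|^{1/|\bm n|}\ge H_\theta(x(z)/\xi).
\]
\end{itemize}
\end{thm}

\begin{rem}
Since $x(-z)=1-x(z)$, it follows that $\{|z|>1:x(z)\notin K_{1/r}\}$ is the largest open subset of $|z|>1$ on which the diagonal approximants converge for all Szeg\H{o} images of AT systems. If $\mu$ is the arcsine measure on $I$, then in (ii) $\sigma_1$ is normalized arclength, and the other measures have analytic densities arbitrarily close to $1$. Even so, the approximants diverge almost everywhere in the exterior part of a neighbourhood of $z=1$.
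\end{rem}

\begin{proof}
(i) Let $N=|\bm n|$, $x=x(z)$, and $\kappa=(z-1)/(z+1)$. Then $\kappa^2=1-1/x$, and $\operatorname{Re}\kappa>0$ for $|z|>1$. Every Laurent polynomial in the span of $z^{-N-1},\dots,z^N$ has a unique representation
\begin{equation}\label{eq:Phi}
\tfrac12\,4^N\big[(1+z^{-1})P^+(x)+(1-z^{-1})P^-(x)\big],\qquad\deg P^\pm\le N.
\end{equation}
It has the form $z^N+\dots+\alpha z^{-N}$ exactly when both $P^\pm$ are monic of degree $N$. The test functions in~\eqref{eq:orthT} have the same span as $(1\pm w)x(w)^k$, $k<n_j$. Now
\[
(1+w^{-1})(1+w)=4x(w),\qquad(1-w^{-1})(1-w)=4(1-x(w)),
\]
and the mixed products are odd under $w\mapsto w^{-1}$. So~\eqref{eq:Phi} satisfies~\eqref{eq:orthT} if and only if $P^+$ and $P^-$ satisfy~\eqref{eq:orth} for the AT systems $x\bm\mu$ and $(1-x)\bm\mu$, respectively. This proves normality.

Let $E_j^\pm$ be the errors of these two systems. Inserting
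\[
\frac{2w}{w-z}=\frac{(1+z^{-1})\big[(1-w)-\kappa(1+w)\big]}{4(x(z)-x(w))}
\]
into~\eqref{eq:errorT}, we get
\begin{equation}\label{eq:Ecircle}
\mathcal E_{\bm n,j}(z)=\frac{P^-(x)E_j^-(x)-\kappa P^+(x)E_j^+(x)}{P^+(x)+\kappa P^-(x)}.
\end{equation}

Any non-trivial real combination of $xP^+$ and $(1-x)P^-$ is $\mu$-orthogonal to all $\bm A\cdot\bm w$ with $\bm A\in\PP_{\bm n}$. It thus has at least $N$ real zeros and degree at most $N+1$, so all its zeros are real. Hence the rational function $\kappa^2P^-/P^+$ takes real values only on the real line, and its zeros and poles interlace. Its leftmost pole is $0$ and its rightmost zero is $1$. Its argument is therefore a sum of angles subtended by disjoint subintervals of $I$, and lies between $0$ and $2\arg\kappa$. It follows that $\operatorname{Re}(\kappa P^-/P^+)>0$. So the denominator in~\eqref{eq:Ecircle} does not vanish, and
\[
|\mathcal E_{\bm n,j}(z)|\le|\kappa|^{-1}|E_j^-(x)|+|\kappa|\,|E_j^+(x)|.
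\]
Theorem~\ref{thm:upper} completes the proof of (i).

(ii) We repeat the proof of Theorem~\ref{thm:lower}(i). The new point is to exclude cancellation in the numerator of~\eqref{eq:Ecircle}. At stage $l$, apply Proposition~\ref{prop:push} to $x\mu$ and to $(1-x)\mu$. Both lead to $\Pi=(x-\xi)^{m'}$. Let $\nu$, $q_i$, and $E_j^*$ be those of $\mu$. By Christoffel's formula, the limits of $P^\pm$ are $\Pi q^\pm$, where
\[
xq^+=q_{n'+1}+\alpha q_{n'},\qquad(1-x)q^-=\beta q_{n'}-q_{n'+1},
\]
with $\alpha=-q_{n'+1}(0)/q_{n'}(0)$ and $\beta=q_{n'+1}(1)/q_{n'}(1)$. Let $z_i$ be the largest zero of $q_i$. By interlacing, $0<\alpha\le1$, $1-z_{n'+1}\le\beta\le1$, and $|q^\pm|\le C|q_{n'}|$ on $\KK_l$. Let $\rho_i$ be the Cauchy transform of $q_i\nu$, and put $W=\rho_{n'+1}/\rho_{n'}$. By~\eqref{eq:Estar}, the limit $\mathcal E_j^*$ of~\eqref{eq:Ecircle} satisfies
\begin{equation}\label{eq:G}
|\mathcal E_j^*(z)|\ge C^{-1}|E_j^*(x)|\,|G(x)|,\qquad G=\beta-W-\kappa(\alpha+W),
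\end{equation}
for $x\in\KK_l$, with $C$ independent of $N$.

Let $N\to\infty$. For each fixed $i$ we have $\limsup z_{n'+i}\le s\xi$. Indeed, $z_{n'+i}=\int xQ^2d\nu/\int Q^2d\nu$ with $Q=q_{n'+i}/(x-z_{n'+i})$. By~\eqref{eq:reg} and the last claim of Lemma~\ref{lem:BW}, applied to $\Pi Q^2$, only an exponentially small part of the mass of $Q^2\nu$ lies to the right of any $s'>s\xi$.

The function $W$ is the Cauchy transform of a positive measure $\tau$ on $I$ of mass at most $1$. Namely, $\tau$ is a multiple of the spectral measure of the Jacobi matrix of $\nu$ with its first $n'+1$ rows and columns removed. The $i$-th moment of $\tau$ involves only the truncation of that Jacobi matrix to size $n'+i+2$, whose norm is $z_{n'+i+2}$. So this moment is at most $z_{n'+i+2}^{\,i}$.

Pass to a subsequence of $\Lambda$ along which $\alpha$, $\beta$, and $\tau$ converge. In the limit, $\supp\tau\subseteq[0,s\xi]$ and $\beta\ge1-s\xi>0$. The limit of $W$ is then holomorphic at $x=1$, where $\kappa$ has a branch point. If the limit of $G$ vanished identically, we would therefore have $\alpha+W\equiv0$ and $\beta-W\equiv0$. This is impossible, as $W(\infty)=0$.

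So the limit of $G$ has finitely many zeros in $\KK_l$. Remove from $\KK_l$ open discs of total area less than $2^{-l}$ around them. On the remaining compact set, \eqref{eq:low} and~\eqref{eq:G} allow us to impose (a) with $\mathcal E_{\bm n,j}(z)$ in place of $E_{\bm n,j}(x)$. This condition is again stable under small perturbations, and the construction goes through. By the Borel--Cantelli lemma, almost every point is removed at only finitely many stages.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borges} C.F. Borges, \emph{On a class of Gauss-like quadrature rules}, Numer. Math. \textbf{67} (1994), 271--288.

\bibitem{BL} J. Bustamante and G. L\'opez Lagomasino, \emph{Hermite--Pad\'e approximation for Nikishin systems of analytic functions}, Mat. Sb. \textbf{183} (1992), no.~11, 117--138.

\bibitem{deBoor} C. de Boor, \emph{Divided differences}, Surv. Approx. Theory \textbf{1} (2005), 46--69.

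\bibitem{FL} U. Fidalgo Prieto and G. L\'opez Lagomasino, \emph{Nikishin systems are perfect}, Constr. Approx. \textbf{34} (2011), 297--356.

\bibitem{GR} A.A. Gonchar and E.A. Rakhmanov, \emph{On the convergence of simultaneous Pad\'e approximants for systems of functions of Markov type}, Trudy Mat. Inst. Steklov \textbf{157} (1981), 31--48.

\bibitem{KL} J.H.B. Kemperman and G.G. Lorentz, \emph{Bounds for polynomials with applications}, Indag. Math. \textbf{41} (1979), 13--26.

\bibitem{KVAT} R. Kozhan and M. Vaktn\"as, \emph{Angelesco and AT systems on the unit circle}, arXiv:2410.12094.

\bibitem{KVHP} R. Kozhan and M. Vaktn\"as, \emph{Szeg\H{o} mapping and Hermite--Pad\'e polynomials for multiple orthogonality on the unit circle}, arXiv:2601.04783.

\bibitem{KVZeros} R. Kozhan and M. Vaktn\"as, \emph{Zeros of Laurent multiple orthogonal polynomials on the unit circle}, arXiv:2603.21468.

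\bibitem{Markov} A.A. Markov, \emph{Deux d\'emonstrations de la convergence de certaines fractions continues}, Acta Math. \textbf{19} (1895), 93--104.

\bibitem{MVA} J. M\'inguez Ceniceros and W. Van Assche, \emph{Multiple orthogonal polynomials on the unit circle}, Constr. Approx. \textbf{28} (2008), 173--197.

\bibitem{Nik} E.M. Nikishin, \emph{On simultaneous Pad\'e approximants}, Mat. Sb. \textbf{113} (1980), 499--519.

\bibitem{NS} E.M. Nikishin and V.N. Sorokin, \emph{Rational Approximations and Orthogonality}, Transl. Math. Monogr., vol.~92, American Mathematical Society, 1991.

\bibitem{SV} E.B. Saff and R.S. Varga, \emph{The sharpness of Lorentz's theorem on incomplete polynomials}, Trans. Amer. Math. Soc. \textbf{249} (1979), 163--186.

\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory}, American Mathematical Society, 2005.

\bibitem{ST} H. Stahl and V. Totik, \emph{General Orthogonal Polynomials}, Cambridge University Press, 1992.

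\bibitem{Totik} V. Totik, \emph{Weighted Approximation with Varying Weight}, Lecture Notes in Math., vol.~1569, Springer, 1994.

\bibitem{VA} W. Van Assche, \emph{Pad\'e and Hermite--Pad\'e approximation and orthogonality}, Surv. Approx. Theory \textbf{2} (2006), 61--91.

\bibitem{Wallin} H. Wallin, \emph{The convergence of Pad\'e approximants and the size of the power series coefficients}, Applicable Anal. \textbf{4} (1974), 235--251.

\end{thebibliography}
\end{document}
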